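\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\Large\bf Doubly exponential packings of\\
almost commuting matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $\ve>0$, we construct $N$ pairs of anticommuting unitary matrices
of size $(\log N)^{O(1)}$ such that matrices from different pairs commute
up to $\ve$ in the operator norm. The same is done for unital copies of any
finite-dimensional $C^*$-algebra whose block sizes have no common divisor,
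such as $M_2\oplus M_3$. The number of such systems that fit in the space of
$q$ qubits is therefore doubly exponential in $q$, and a matching upper bound
holds. The Clifford algebra packing of Chao, Reichardt, Sutherland and Vidick
gives a single exponential. Our unitaries are not self-adjoint, and the case
of the algebra $M_2$ itself remains open.
\end{abstract}

\section{Introduction}

Chao, Reichardt, Sutherland and Vidick \cite{crsv} asked how many quantum
systems can be placed in a Hilbert space of given dimension if operators
belonging to different systems need only commute approximately. They
considered pairs $(X_i,Z_i)$ of anticommuting self-adjoint unitaries on
$\C^d$, $d=2^q$, satisfying
\begin{equation}\label{overlap}
\|[X_i,X_j]\|,\quad \|[X_i,Z_j]\|,\quad \|[Z_i,Z_j]\|\ \leq\ \ve,
\qquad 1\leq i\ne j\leq N,
\end{equation}
where the norm is the operator norm. If $\ve$ is less than a small multiple of
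$1/q$, then $N\leq q$, just as for exactly commuting pairs. On the other hand,
the Johnson--Lindenstrauss lemma, applied to the generating space of a
Clifford algebra, produces $N=\exp(\Omega(\ve^2q))$ pairs. Related dimension
bounds for almost anticommuting observables are given in \cite{rv}. The
packing of \cite{crsv} has since been discussed in connection with
approximate locality in quantum gravity; see \cite{aehpv,ccjz,ccjk}.

For constant $\ve$ a large gap remains. The Clifford construction gives a
number of systems polynomial in $d$, whereas a volume argument only excludes
numbers that are more than exponential in $d$. The question makes sense for any
system with no one-dimensional representations, and we know of no such system
for which a superpolynomial packing has been found.

Here we determine the order of growth for two kinds of systems. The first
kind consists of pairs of exactly anticommuting unitaries subject to
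(\ref{overlap}). The second consists of unital copies of an algebra
$M_{n_1}\oplus\cdots\oplus M_{n_r}$ with all $n_a\geq2$ and
$\gcd(n_1,\dots,n_r)=1$. It includes the representations without invariant
vectors of any nontrivial finite perfect group. In both cases, for fixed
$\ve\leq1/8$, the least dimension carrying $N$ systems satisfies
\[
c\,\ln N\ \leq\ d\ \leq\ (\ln N)^{C}
\]
for large $N$, with positive constants independent of $N$; see
Theorems~\ref{thm:main} and \ref{thm:weyl}. Thus the largest $N$ in dimension
$2^q$ is $\exp\exp\Theta(q)$. We do not settle the original case of
\cite{crsv}, where $X_i^2=Z_i^2=1$ is also required. Our results show that a
polynomial bound on $N$ in that case, if true, must depend on these two
relations.

Our construction does not use Clifford algebras. It starts from exponentially
many nearly orthogonal subspaces of a space $\C^D$. Algebras supported on
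these subspaces almost commute, but they are not unital, and this is the
whole difficulty. We pass to a tensor power of $\C^D$ whose length does not
depend on $N$, and let the $i$th copy of $M_p$ act on the first factor that
lies in the $i$th subspace. The errors do not accumulate along the factors.
There remains a defect space, on which no factor lies in the $i$th subspace.
We map it isometrically into the rest by an operator that changes two
factors. Their former state is recorded in the \emph{choice} of the two
factors, and this choice is spread so thinly that the other systems are
hardly disturbed. The result is a unital copy of $M_p\oplus M_{p+1}$.

Several ingredients have known antecedents. Placing the defect under one
corner of a matrix algebra is the device behind the presentation of dimension
drop algebras by R{\o}rdam and Winter \cite{rw} and its use by Matui and Sato
\cite{ms}. Unital embeddings of such algebras in tensor powers are studied in
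\cite{dt,oa}; no results of those papers are needed here. The array which
selects the two factors is a two-source extractor in the sense of Chor and
Goldreich \cite{cg}, and it is used like a strategy in a hat guessing game.
The passage to anticommuting unitaries is an application of Berg's
interchange technique \cite{b} to the clock and shift matrices of
Voiculescu's example \cite{v}.

\section{Notation and preliminary results}

We write $[k]=\{1,\dots,k\}$ and denote by $M_k$ the algebra of complex
$k\times k$ matrices. All norms of operators are operator norms. The symbol
$O(\delta)$ stands for a number or an operator whose norm is at most an
absolute constant times $\delta$. The {\it overlap\/} of two
$*$-homomorphisms $\Phi,\Psi:\A\to M_d$ is
\[
\sup\big\{\|[\Phi(x),\Psi(y)]\|\ :\ \|x\|\leq1,\ \|y\|\leq1\big\}.
\]

Fix integers $N\geq3$, $p\geq2$, $m\geq200p$ and $n\geq\ln N$, and set
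\begin{equation}\label{par}
D=(p+m)n,\qquad K=\lceil 24m^2\ln m\rceil,\qquad
\delta=7\sqrt{p/m},\qquad \kappa=\sqrt{2m/K}.
\end{equation}
Then $\kappa\leq\delta<1/2$. The first lemma is a standard consequence of
the concentration of measure.

\begin{lem}\label{lem:sub}
There are systems of matrix units $(E^i_{ab})_{a,b\in[p+m]}$ in $M_D$,
$i\in[N]$, with $\sum_aE^i_{aa}=1$, such that the projections
$P_i=E^i_{11}+\dots+E^i_{pp}$ satisfy $\|P_iP_j\|\leq\delta$ for $i\ne j$.
\end{lem}

\begin{proof}
Conjugate the standard matrix units of $M_{p+m}\ot1_n$ by independent Haar
unitaries $g_1,\dots,g_N$. The unit sphere of $\C^p\ot\C^n$ has a $1/4$-net
with at most $9^{2pn}$ points, and $\|P_iP_j\|$ is at most twice the maximum
of $|\langle g_ix,g_jy\rangle|$ over points $x,y$ of the net. For fixed $x,y$
and $0<t<1$, this quantity exceeds $t$ with probability
$(1-t^2)^{D-1}\leq e^{-t^2mn}$. Take $t^2=11p/m$, so that $2t<\delta$. Then
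$\|P_iP_j\|>\delta$ has probability at most $9^{4pn}e^{-11pn}<e^{-2n}$, and
there are fewer than $e^{2n}$ choices of $i,j$.
\end{proof}

The elements of $[2K]$ will be called {\it sites\/}, and those of
$\Gamma=\{p+1,\dots,p+m\}$ {\it colours\/}. Put $L=[K]$ and
$L'=[2K]\setminus L$. An {\it edge\/} is a set $\pi=\{k,l\}$ with $k\in L$
and $l\in L'$. Suppose that a colour $\gamma(\pi,k)$ is assigned to each edge
$\pi$ and each $k\in\pi$. We say that $\pi$ {\it matches\/} a colouring
$c:[2K]\to\Gamma$ if $c(k)=\gamma(\pi,k)$ for both $k\in\pi$.

\begin{lem}\label{lem:array}
The colours $\gamma(\pi,k)$ can be chosen so that for every colouring $c$:

{\rm(i)} the number of edges matching $c$ lies between $K^2/(2m^2)$ and
$2K^2/m^2$;

{\rm(ii)} each site belongs to at most $2K/m$ edges matching $c$.
\end{lem}

\begin{proof}
Choose the colours independently and uniformly. A binomial variable with
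mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$, and at
least $2\mu$ with probability at most $e^{-\mu/3}$. For a fixed $c$ the
number in (i) is binomial with mean $K^2/m^2$. So (i) fails with probability
at most $2m^{2K}e^{-K^2/(8m^2)}\leq2m^{-K}$.

For a fixed site $k$ and a fixed colour, the number of edges $\pi\ni k$ for
which $\gamma(\pi,k)$ is that colour is binomial with mean $K/m$. So (ii)
fails with probability at most $2Km\,e^{-K/(3m)}\leq 2Km^{1-8m}$. The sum of
the two probabilities is less than $1$.
\end{proof}

We fix the $E^i_{ab}$ and $\gamma$ provided by these lemmas. The next
proposition is the volume bound which our construction will match.

\begin{prop}\label{prop:low}
Let $X_i,Z_i$, $i\in[N]$, be unitaries on $\C^d$ such that
$\|[X_i,Z_i]\,\xi\|\geq\|\xi\|$ for all $i$ and $\xi$, and
$\|[X_i,Z_j]\|\leq1/8$ for $i\ne j$. Then $d\geq\frac1{14}\ln(N/2)$.
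\end{prop}

\begin{proof}
Partition the unit sphere of $\C^d$ into at most $33^{2d}$ cells of diameter
at most $1/8$, and fix a unit vector $\xi$. If $N>2\cdot33^{4d}$, then there
are three indices, say $1,2,3$, for which the $X_i\xi$ lie in one cell and
the $Z_i\xi$ lie in one cell. Consecutive terms of the sequence
\[
X_1Z_1\xi,\ \ X_1Z_2\xi,\ \ Z_2X_1\xi,\ \ Z_2X_3\xi,\ \ X_3Z_2\xi,\ \
X_3Z_1\xi,\ \ Z_1X_3\xi,\ \ Z_1X_1\xi
\]
are then within $1/8$ of each other. Hence $\|[X_1,Z_1]\,\xi\|\leq7/8$, a
contradiction. It remains to note that $4\ln33<14$.
\end{proof}

\section{Construction of the embeddings}

All our operators act on the space
\[
\Hh=(\C^D)^{\ot 2K},
\]
whose factors are labelled by the sites. For $x\in M_D$ we write $x_{[k]}$
for $x$ acting on the site $k$. In this section the index $i\in[N]$ is fixed
and is omitted from the notation.

The commuting projections $P_{[k]}$ split $\Hh$ into orthogonal sectors. In
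a given sector, call the site $k$ {\it occupied\/} if $P_{[k]}=1$ there.
Denote by $\Pi$ the projection onto the sum of the sectors with at most two
occupied sites, and by
\[
Q=(1-P)^{\ot2K}
\]
the projection onto the sector with none. For $a,b\in[p]$ let $E_{ab}$ act on
the first occupied site:
\begin{equation}\label{e}
e_{ab}=\sum_{k=1}^{2K}(1-P)^{\ot(k-1)}\ot E_{ab}\ot1^{\ot(2K-k)}.
\end{equation}
These operators are matrix units, and $e_{11}+\dots+e_{pp}=1-Q$. To deal with
the defect $Q$, introduce
\begin{equation}\label{s}
s_\pi=\frac mK\,\Big(\prod_{k\in\pi}\big(E_{1,\gamma(\pi,k)}\big)_{[k]}\Big)\,Q,
\qquad s=\sum_\pi s_\pi,
\end{equation}
where $\pi$ runs over the edges.

\begin{prop}\label{prop:s}
The operators $s_\pi$ have mutually orthogonal ranges, and
$s_\pi=\Pi s_\pi Q=e_{11}s_\pi$. Moreover,
\begin{equation}\label{sbounds}
\tfrac12\,Q\leq s^*s\leq2\,Q,\qquad\qquad
\sum_{\pi\ni k}s_\pi^*s_\pi\leq\kappa^2\quad\text{for every site $k$}.
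\end{equation}
\end{prop}

\begin{proof}
The range of $s_\pi$ lies in the sector whose occupied sites are exactly
those of $\pi$, and both of these sites lie in the range of $E_{11}$. This
proves the first sentence and gives $s^*s=\sum_\pi s_\pi^*s_\pi$.

The space $Q\Hh$ is the orthogonal sum, over all colourings $c$, of the
ranges of the projections $\bigotimes_kE_{c(k)c(k)}$. On the summand labelled
by $c$, the operator $s_\pi^*s_\pi$ equals $m^2/K^2$ if $\pi$ matches $c$,
and is zero otherwise. Now apply Lemma~\ref{lem:array}.
\end{proof}

Fix once and for all a smooth compactly supported real function $\varphi$
with $\varphi(t)=t^{-1/2}$ for $t\in[1/2,2]$, and set
\begin{equation}\label{w}
w=s\,\varphi(s^*s).
\end{equation}
By Proposition~\ref{prop:s} we have $w^*w=Q$ and $e_{11}w=w$. Put $v_0=Q$ and
$v_a=e_{a1}w$ for $a\in[p]$, and define
\begin{equation}\label{fg}
g_{ab}=v_av_b^*\quad(0\leq a,b\leq p),\qquad\quad
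f_{ab}=e_{ab}-g_{ab}\quad(1\leq a,b\leq p).
\end{equation}

\begin{prop}\label{prop:emb}
The operators $f_{ab}$ and $g_{ab}$ are the images of the matrix units under
a unital $*$-embedding
$\Phi_i:M_p\oplus M_{p+1}\to{\rm End}\,\Hh$.
\end{prop}

\begin{proof}
We have $v_a^*v_b=\delta_{ab}\,Q$ and $v_aQ=v_a$, so the $g_{ab}$ are matrix
units. Next, $f_{ab}=e_{a1}(e_{11}-ww^*)e_{1b}$, where $e_{11}-ww^*$ is a
subprojection of $e_{11}$. Hence the $f_{ab}$ are matrix units too, and they
annihilate all the $v_c$. The sum of all diagonal units is
$Q+\sum_ae_{aa}=1$. Finally, $g_{00}=Q\ne0$. Also $f_{11}\ne0$, because
$ww^*$ vanishes on the sectors with one occupied site while $e_{11}$ does not.
\end{proof}

\section{Commutator estimates}

Fix $i\ne j$. We continue to omit the index $i$, and mark the objects
attached to $j$ by a prime. Let $V$ and $V'$ be the ranges of $P$ and $P'$.
Set
\[
S=V+V',\qquad \wt V=S\ominus V,
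\]
and let $z$ be the projection of $\C^D$ onto $S^\perp$. Since
$\|PP'\|\leq\delta<1$, we have $\dim\wt V=\dim V'$, and the sines of the
principal angles between $V'$ and $\wt V$ are at most $\delta$. Rotation
through these angles gives a unitary $u\in M_D$ such that
\[
uV'=\wt V,\qquad u|_{S^\perp}=1,\qquad\|u-1\|\leq2\delta.
\]
For a set $B$ of sites put $u_B=\prod_{k\in B}u_{[k]}$, so that
$\|u_B-1\|\leq2|B|\delta$.

A tilde will mark the objects built from the matrix units
$\wt E_{ab}=uE'_{ab}u^*$. They are obtained from the primed operators on
$\Hh$ by conjugation with $u_{[2K]}$, and Proposition~\ref{prop:s} applies to
them. Their advantage is that $\wt V$ is exactly orthogonal to $V$. However,
$u_{[2K]}$ is not close to $1$, so each replacement of a prime by a tilde
will need justification.

For $A\subset[2K]$ let $\Hh_A$ be the tensor product with the factor $S$ at
the sites of $A$ and the factor $S^\perp$ at the other sites. Denote by $R_A$
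the projection onto $\Hh_A$; then $\sum_AR_A=1$. The operators $e_{ab}$, $Q$,
$\Pi$, their primed and tilde versions, and all $u_B$ commute with the $R_A$.
On $\Hh_A$ they involve only the sites of $A$. We also have
\begin{equation}\label{move}
s_\pi\Hh_A\subset\Hh_{A\cup\pi},
\end{equation}
and the same holds for $s'_\pi$ and $\wt s_\pi$.

\begin{lem}\label{lem:ee}
For $a,b,c,d\in[p]$ we have $\|[e_{ab},e'_{cd}]\|\leq8\delta$ and
$\|(e'_{ab}-\wt e_{ab})\Pi\|\leq12\delta$.
\end{lem}

\begin{proof}
It suffices to work on one space $\Hh_A$. We may assume that $A$ is nonempty,
since $e_{ab}$, $e'_{ab}$ and $\wt e_{ab}$ all vanish on $\Hh_\varnothing$.

Let $k=\min A$. On $S$ we have $P+\wt P=1$. Separating the site $k$ from the
other sites of $A$, we can therefore write
\[
e_{ab}=E_{ab}\ot1+\wt P\ot y,\qquad
u_{[k]}e'_{cd}u_{[k]}^*=\wt E_{cd}\ot1+P\ot y'
\]
with some operators $y$ and $y'$. The product of these two operators, in
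either order, is $E_{ab}\ot y'+\wt E_{cd}\ot y$. Conjugation by $u_{[k]}$
changes $e'_{cd}$ by at most $4\delta$, and the first estimate follows.

For the second estimate let $B$ consist of the first three sites of $A$, with
$B=A$ if $|A|\leq3$. Put $x=u_{A\setminus B}^*\,\wt e_{ab}\,u_{A\setminus B}$.
Then $e'_{ab}=u_B^*xu_B$, so $\|e'_{ab}-x\|\leq12\delta$. If $B=A$ we are
done. Otherwise, let $Y$ be the projection onto the part of $\Hh_A$ where at
least one site of $B$ lies in $\wt V$. Since $S=V\oplus\wt V$ and $|B|=3$, we
have $\Pi\leq Y$ on $\Hh_A$. By (\ref{e}), the operator $\wt e_{ab}Y$ involves
only the sites of $B$. Hence $xY=\wt e_{ab}Y$, and so
$x\Pi=\wt e_{ab}\Pi$.
\end{proof}

The next lemma says that $s$ rarely touches a given small set of sites, even
if the set is allowed to depend on $A$.

\begin{lem}\label{lem:touch}
Suppose that a set $B(A)$ of at most $t$ sites is chosen for each $A$. Then
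\[
\Big\|\sum_A\ \sum_{\pi\cap B(A)\ne\varnothing}s_\pi R_A\Big\|
\leq2\sqrt t\,\kappa.
\]
The same holds for $\wt s_\pi$.
\end{lem}

\begin{proof}
The ranges of the $s_\pi$ are orthogonal. For a fixed $\pi$, a given set
$A\cup\pi$ arises from at most four sets $A$. By (\ref{move}) and
(\ref{sbounds}), the image of a vector $\xi$ therefore has squared norm at
most
\[
4\sum_A\ \sum_{\pi\cap B(A)\ne\varnothing}\|s_\pi R_A\xi\|^2
\leq4t\kappa^2\sum_A\|R_A\xi\|^2=4t\kappa^2\|\xi\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:se}
For $a,b\in[p]$ we have $[s,e'_{ab}]=O(\delta)$.
\end{lem}

\begin{proof}
Since $s=\Pi s\Pi$, the second estimate of Lemma~\ref{lem:ee} and its adjoint
give $[s,e'_{ab}]=[s,\wt e_{ab}]+O(\delta)$. We claim that
\begin{equation}\label{zero}
[s_\pi,\wt e_{ab}]\,R_A=0\qquad
\text{if $A=\varnothing$ or $\min A\notin\pi$.}
\end{equation}
As $\wt e_{ab}$ commutes with $Q$ and $s_\pi=s_\pi Q$, it is enough to check
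this on $Q\Hh_A$. There all the sites of $A$ lie in $\wt V$.

If $A=\varnothing$, then $\wt e_{ab}$ vanishes both on $\Hh_A$ and on
$s_\pi\Hh_A$, because every site lies in $S^\perp$ or in $V$. Now let
$k=\min A\notin\pi$. Both in $Q\Hh_A$ and in $s_\pi Q\Hh_A$, the site $k$ lies
in $\wt V$ and each earlier site lies in $S^\perp$ or in $V$. So $\wt e_{ab}$
acts on both spaces as $(\wt E_{ab})_{[k]}$. This operator commutes with
$s_\pi$, whose factor at $k$ is $1-P$. The claim follows.

By (\ref{zero}) we have $[s,\wt e_{ab}]=[T,\wt e_{ab}]$, where
$T=\sum_{A\ne\varnothing}\sum_{\pi\ni\min A}s_\pi R_A$.
Lemma~\ref{lem:touch} gives $\|T\|\leq2\kappa\leq2\delta$.
\end{proof}

\begin{lem}\label{lem:ss}
We have $[s,s']=O(\delta)$ and $[s,{s'}^*]=O(\delta)$.
\end{lem}

\begin{proof}
We first replace $s'$ by $\wt s$, then discard the terms which touch $A$, and
finally calculate what is left. Put $R=\sum_{|A|\leq4}R_A$. Then
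\begin{equation}\label{four}
\wt\Pi\,\Pi\,(1-R)=0,\qquad\qquad\|\Pi'\,\Pi\,(1-R)\|\leq20\delta.
\end{equation}
Indeed, let $|A|\geq5$ and let $B$ consist of five sites of $A$. Denote by
$Y$, $Y'$ and $\wt Y$ the projections onto the parts of $\Hh_A$ where at most
two sites of $B$ lie in $V$, $V'$ and $\wt V$, respectively. On $\Hh_A$ they
dominate $\Pi$, $\Pi'$ and $\wt\Pi$. We have $\wt YY=0$ because
$S=V\oplus\wt V$, and $\|Y'-\wt Y\|\leq20\delta$ because
$\wt Y=u_BY'u_B^*$. This proves (\ref{four}).

Let $x'$ be either $s'$ or ${s'}^*$, and let $\wt x$ be the corresponding
operator $\wt s$ or $\wt s^{\,*}$. Since $s=\Pi s\Pi$ and $x'=\Pi'x'\Pi'$,
relation (\ref{four}) gives
\[
[s,x']=sRx'-x'Rs+O(\delta).
\]
By (\ref{move}), $\wt x$ maps $R\Hh$ into the sum of the $\Hh_A$ with
$|A|\leq6$. On that sum $u_{[2K]}$ differs from $1$ by at most $12\delta$.
Hence $(x'-\wt x)R=O(\delta)$ for both choices of $x'$. Taking adjoints we
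also get $R(x'-\wt x)=O(\delta)$. Thus
\begin{equation}\label{step1}
[s,x']=sR\wt x-\wt xRs+O(\delta).
\end{equation}

Now put
\[
t_\pi=\frac mK\prod_{k\in\pi}\big(E_{1,\gamma(\pi,k)}\,z\big)_{[k]},\qquad
t=\sum_\pi t_\pi,\qquad
s_\circ=tQ=\sum_A\ \sum_{\pi\cap A=\varnothing}s_\pi R_A,
\]
and define $\wt t_\pi$, $\wt t$ and $\wt s_\circ=\wt t\,\wt Q$ in the same way.
Apply Lemma~\ref{lem:touch} with $B(A)=A$ for $|A|\leq4$ and
$B(A)=\varnothing$ otherwise. It shows that $\|(s-s_\circ)R\|\leq4\kappa$. By
(\ref{move}) we have $R(s-s_\circ)=R(s-s_\circ)R$, so this operator obeys the
same bound. Both statements also hold for $\wt s$.

Up to $O(\delta)$, we may therefore replace $s$ in (\ref{step1}) by $s_\circ$,
and $\wt x$ by the corresponding $\wt x_\circ\in\{\wt s_\circ,\wt s_\circ^{\,*}\}$.
After this the projection $R$ can be removed by the first relation in
(\ref{four}), because $s_\circ=\Pi s_\circ\Pi$ and
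$\wt x_\circ=\wt\Pi\,\wt x_\circ\wt\Pi$. We obtain
\begin{equation}\label{step2}
[s,x']=[s_\circ,\wt x_\circ]+O(\delta).
\end{equation}

At each site of $\pi$, the factor of $t_\pi$ vanishes on $S$ and has range in
$V$, while the factor of $\wt t_\pi$ vanishes on $S$ and has range in $\wt V$.
Consequently $t_\pi$ commutes with $\wt Q$, and $\wt t_\pi$ commutes with $Q$.
If the edges $\pi$ and $\rho$ are disjoint, then $t_\pi$ commutes with
$\wt t_\rho$ and with $\wt t_\rho^{\,*}$. If they meet, then
\[
t_\pi\wt t_\rho=\wt t_\rho t_\pi=\wt t_\rho^{\,*}t_\pi=0.
\]
It follows that $[s_\circ,\wt s_\circ]=[t,\wt t\,]\,Q\wt Q=0$. Since
$Q\wt Q=R_\varnothing$, it also follows that
\[
[s_\circ,\wt s_\circ^{\,*}]
=\sum_{\pi\cap\rho\ne\varnothing}s_\pi R_\varnothing\,\wt s_\rho^{\,*}
=\sum_{k\in L}\sigma_k\wt\sigma_k^{\,*}
+\sum_{k\in L'}\sigma_k\wt\sigma_k^{\,*}
-\sum_\pi s_\pi R_\varnothing\,\wt s_\pi^{\,*},
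\]
where $\sigma_k=\sum_{\pi\ni k}s_\pi R_\varnothing$ and
$\wt\sigma_k=\sum_{\pi\ni k}\wt s_\pi R_\varnothing$. By
Proposition~\ref{prop:s}, every term of the last three sums has norm at most
$\kappa^2$. Within each of these sums the terms have mutually orthogonal
ranges, and so do their adjoints. Hence
$\|[s_\circ,\wt s_\circ^{\,*}]\|\leq3\kappa^2$, and (\ref{step2}) completes
the proof.
\end{proof}

\begin{prop}\label{prop:over}
For $i\ne j$ the overlap of $\Phi_i$ and $\Phi_j$ is $O(p^4\sqrt{p/m})$.
\end{prop}

\begin{proof}
Use Lemmas~\ref{lem:ee}, \ref{lem:se} and \ref{lem:ss}, their adjoints, and
the same statements with $i$ and $j$ interchanged. They show that each of
$e_{ab},s,s^*$ commutes up to $O(\delta)$ with each of $e'_{cd},s',{s'}^*$.
All these operators have norm at most $\sqrt2$.

Write $\varphi(t)=\int\psi(\tau)e^{\ii\tau t}d\tau$. For self-adjoint $h$ and
any $y$ we have
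\[
\|[\varphi(h),y]\|\leq\|[h,y]\|\int|\tau\psi(\tau)|\,d\tau.
\]
By (\ref{w}), we may therefore replace $s$ by $w$, and then $s'$ by $w'$, in
the statement above. Each $g_{ab}$ is a product of at most four of the
operators $e_{cd},w,w^*$; in particular $g_{00}=w^*w$. So the operators
(\ref{fg}) commute with their primed versions up to $O(\delta)$. Finally, a
contraction in $M_p\oplus M_{p+1}$ is a combination of at most $2(p+1)^2$
matrix units with coefficients of modulus at most $1$.
\end{proof}

These estimates lead to our first main result.

\begin{thm}\label{thm:main}
Let $\A=M_{n_1}\oplus\cdots\oplus M_{n_r}$ with $\gcd(n_1,\dots,n_r)=1$. There
is a constant $C$, depending only on $\A$, with the following property. For
all $N\geq3$ and $0<\ve\leq1/2$ there are $N$ unital $*$-embeddings
$\A\to M_d$ with pairwise overlaps at most $\ve$, where $d$ is a power of $2$
and
\[
d\leq\big(C\ve^{-2}\ln N\big)^{C\ve^{-4}\ln(1/\ve)}.
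\]
Conversely, if all $n_a\geq2$, then $N$ unital $*$-homomorphisms $\A\to M_d$
with pairwise overlaps at most $1/8$ can exist only if
$d\geq\frac1{14}\ln(N/2)$.
\end{thm}

\begin{proof}
Every large integer is a combination of $n_1,\dots,n_r$ with positive integer
coefficients. So there is $p\geq2$ such that $\A$ embeds unitally in both
$M_p$ and $M_{p+1}$, and hence in $M_p\oplus M_{p+1}$. Choose $m\geq200p$ of
order $p^9\ve^{-2}$ so that $p+m$ is a power of $2$ and the bound of
Proposition~\ref{prop:over} is at most $\ve$. Let $n$ be the power of $2$ with
$\ln N\leq n<2\ln N$. The restrictions of the $\Phi_i$ to $\A$ are the
required embeddings, and $d=((p+m)n)^{2K}$ is bounded as stated by
(\ref{par}).

For the converse, in each block $M_{n_a}$ take the cyclic shift $X$ and a
diagonal unitary $Z$ with $ZX=\omega XZ$, where
$\omega=\exp(2\pi\ii\lfloor n_a/2\rfloor/n_a)$. Since $|\omega-1|\geq\sqrt3$,
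Proposition~\ref{prop:low} applies to the images of the direct sums of these
unitaries.
\end{proof}

Taking the tensor product with an identity matrix, we may replace $d$ by any
larger power of $2$. So for fixed $\ve\leq1/8$, and all $n_a\geq2$, the
largest number of copies of $\A$ in dimension $2^q$ is $\exp\exp\Theta(q)$ as
$q\to\infty$.

\begin{cor}\label{cor:perf}
Let $G$ be a nontrivial finite perfect group and let $0<\ve\leq1/8$. Consider
unitary representations $\rho_1,\dots,\rho_N$ of $G$ on $\C^d$, each without
nonzero invariant vectors, such that $\|[\rho_i(g),\rho_j(h)]\|\leq\ve$ for
all $i\ne j$ and $g,h\in G$. The least possible $d$ satisfies
$\ln d=\Theta(\ln\ln N)$ as $N\to\infty$.
\end{cor}

\begin{proof}
Let $\A$ be the sum of the blocks of $\C[G]$ corresponding to the nontrivial
irreducible representations. Their sizes $n_a$ are at least $2$, divide
$|G|$, and satisfy $\sum_an_a^2=|G|-1$. Hence they have no common divisor, and
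Theorem~\ref{thm:main} gives the upper bound.

For the lower bound, partition the unit sphere of $\C^d$ into cells of
diameter at most $1/8$ as in Proposition~\ref{prop:low}, and fix a unit vector
$\xi$. If $N>2\cdot33^{2d|G|}$, then three indices, say $1,2,3$, have the
vectors $\rho_i(g)\xi$ in a common cell for each $g$. The sequence used in
that proposition shows that
$\|\rho_1(gh)\xi-\rho_1(hg)\xi\|\leq7/8$ for all $g,h$. Every element
$ghg^{-1}h^{-1}$ is conjugate to its translates under $G$, so this says that
each commutator in $G$ moves $\xi$ by at most $7/8$. The same argument can be
applied with any fixed accuracy in place of $1/8$ for the cells, but not for
the overlaps; so we use it in the following averaged form. Average over $g$
and $h$ the inequality
${\rm Re}\,\langle\rho_1(g^{-1}h^{-1}gh)\xi,\xi\rangle\geq1-\frac12(7/8)^2>\frac12$.
By Schur's lemma, the average of $\rho_1(g^{-1}h^{-1}gh)$ acts on an
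irreducible constituent of dimension $n_a$ as the scalar $n_a^{-2}\leq1/4$.
This is a contradiction.
\end{proof}

\noindent
{\it Example.} Let $p=2$. The algebra $M_2\oplus M_3$ carries the sum of the
representations of $SU(2)$ of spins $1/2$ and $1$. So $\C^d$ carries
$\exp(d^{\,c})$ representations of $SU(2)$ which contain only these two spins
and commute pairwise up to $\ve$. Here $d$ is any large power of $2$, and
$c>0$ depends only on $\ve$.

\section{Anticommuting unitaries}

The algebra $M_p\oplus M_{p+1}$ contains no anticommuting unitaries, since one
of its blocks has odd size. For large $p$, however, it contains almost
anticommuting ones, and after doubling they can be corrected by a small
perturbation.

Let $\ell\geq3$ be odd. Put $\nu=\ell^2$ and $\omega=-e^{\ii\pi/\nu}$, so that
$\omega^\nu=1$. Let $x_k$ and $y_k$, $k\in\ZZ/\nu\ZZ$, be the standard bases
of the two summands of $\C^\nu\oplus\C^\nu$. Define block diagonal unitaries
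by
\[
X_0x_k=x_{k+1},\qquad X_0y_k=y_{k-1},\qquad
Z_0x_k=\omega^kx_k,\qquad Z_0y_k=\omega^ky_k.
\]

\begin{lem}\label{lem:berg}
There are unitaries $X,Z$ on $\C^\nu\oplus\C^\nu$ such that $XZ=-ZX$,
$\|X-X_0\|\leq2\pi/\ell$ and $\|Z-Z_0\|\leq2\pi/\ell$.
\end{lem}

\begin{proof}
For $a\in\ZZ/\ell\ZZ$ and $0\leq r<\ell$ put $\theta_r=\pi r/(2\ell-2)$ and
\begin{align*}
\xi_{a,r}&=\phantom{-}\cos\theta_r\;x_{a\ell+r}
+\sin\theta_r\;y_{a\ell+\ell-1-r},\\
\eta_{a,r}&=-\sin\theta_r\;x_{a\ell+r}+\cos\theta_r\;y_{a\ell+\ell-1-r}.
\end{align*}
These vectors form an orthonormal basis. Denote by $W_{a,r}$ the plane spanned
by $\xi_{a,r}$ and $\eta_{a,r}$. Set $X\xi_{a,r}=\xi_{a,r+1}$ and
$X\eta_{a,r}=\eta_{a,r+1}$ for $r<\ell-1$, and let $X$ agree with $X_0$ on
$W_{a,\ell-1}$, that is,
\[
X\xi_{a,\ell-1}=\eta_{a-1,0},\qquad X\eta_{a,\ell-1}=-\xi_{a+1,0}.
\]
Then $X_0^*X$ acts on each $W_{a,r}$ as the identity or as a rotation through
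the angle $\pi/(2\ell-2)$. This gives the bound on $X-X_0$.

Next set
\[
Z\xi_{a,r}=(-1)^r\omega^{a\ell}\,\xi_{a,r},\qquad
Z\eta_{a,r}=(-1)^{r+1}\omega^{(a+1)\ell}\,\eta_{a,r}.
\]
Since $\ell-1$ is even, $X$ sends each basis vector to an eigenvector of $Z$
with the opposite eigenvalue. Hence $XZ=-ZX$. Both $Z_0$ and $Z$ preserve
$W_{a,r}$. Using $\omega^\ell=-e^{\ii\pi/\ell}$, we see that on this plane each
of them is within $\pi/\ell$ of the scalar $(-1)^r\omega^{a\ell}$. This gives
the bound on $Z-Z_0$.
\end{proof}

\begin{thm}\label{thm:weyl}
There is an absolute constant $C$ with the following property. For all
$N\geq3$ and $0<\ve\leq1/2$ there are unitaries $X_i,Z_i\in M_d$, $i\in[N]$,
satisfying $X_iZ_i=-Z_iX_i$ and {\rm(\ref{overlap})}, where $d$ is a power of
$2$ and
\[
d\leq(2\ln N)^{\ve^{-C}}.
\]
Conversely, for $\ve\leq1/8$ any such family has $d\geq\frac1{14}\ln(N/2)$.
\end{thm}

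\begin{proof}
Let $\ell$ be the least odd integer with $\ell\geq16\pi/\ve$. Put
$p=\ell^2-1$ and $\A=M_p\oplus M_{p+1}$. Since $p$ is even, $M_2\ot M_p$
contains a block diagonal pair of anticommuting unitaries. Take its direct sum
with the pair $(X,Z)$ of Lemma~\ref{lem:berg}, which lies in $M_2\ot M_{p+1}$.
We get anticommuting unitaries $\widehat X,\widehat Z\in M_2\ot\A$. Each of
them is within $2\pi/\ell$ of a diagonal $2\times2$ matrix whose diagonal
entries are unitaries of $\A$.

Choose $m$ and $n$ as in the proof of Theorem~\ref{thm:main}, so that the
overlaps of the $\Phi_i$ are at most $\ve/2$, and set
\[
X_i=({\rm id}\ot\Phi_i)(\widehat X),\qquad
Z_i=({\rm id}\ot\Phi_i)(\widehat Z).
\]
These are anticommuting unitaries. For different indices, the images of the
diagonal approximations commute up to $\ve/2$. So the commutators in
(\ref{overlap}) have norm at most $\ve/2+8\pi/\ell\leq\ve$. The dimension is
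$d=2((p+m)n)^{2K}$, where $n<2\ln N$ and $p$, $m$, $K$ are bounded by fixed
powers of $1/\ve$. This proves the upper bound. The converse is a special case
of Proposition~\ref{prop:low}.
\end{proof}

\noindent
{\it Remark.} In Theorem~\ref{thm:weyl} the operators $X_i^2$ and $Z_i^2$
commute with $X_i$ and $Z_i$, but they are not the identity. Requiring
$X_i^2=Z_i^2=1$ amounts to asking for unital copies of $M_2$, which
Theorem~\ref{thm:main} does not cover: the defect $Q$ is absorbed only at the
cost of a second block, of size $p+1$. For $M_2$ and fixed $\ve\leq1/8$, the
least dimension lies between $\frac1{14}\ln(N/2)$ and the bound
$N^{O(1/\ve^2)}$ of \cite{crsv}, and we do not know its order of growth.

\end{document}
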